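\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\Large\bf Dual Entropy in Uniform Lattices of Lie Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brown and Germain computed the dual entropy $ha(\gamma)$ of an automorphism of a crystallographic group. We compute it for every automorphism of every group which is virtually a uniform lattice in a connected Lie group. This includes all virtually polycyclic groups. Let $\n$ be the Lie algebra of the Fitting subgroup. Then $ha(\gamma)$ is finite exactly when a power of $\gamma$ commutes with the action of the group on $\n/[\n,\n]$, and in that case it is given by an explicit formula on $\n$.

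In particular, all automorphisms of uniform lattices in semisimple Lie groups with finite center have entropy zero. We also answer negatively a question of Brown and Germain about subgroups of finite index.
\end{abstract}

\parskip2mm

\section{Introduction}

Let $\mathcal L$ be the class of groups having a subgroup of finite index which is isomorphic to a uniform (i.e.\ cocompact) lattice in a connected Lie group. Besides the crystallographic groups, $\mathcal L$ contains all virtually polycyclic groups (cf.\ [Ra, Thm.\ 4.28]), the uniform lattices in semisimple groups of any rank, and lattices of mixed type. These groups admit amenable actions, so their automorphisms have a dual entropy $ha(\gamma)$ in the sense of Brown and Germain [BG].

The main calculation of [BG] (Theorem 6.4 and Corollary 6.7) treats finite extensions of $\Z^p$. There $ha(\gamma)=\sum\log\max(1,|\lambda|)$, summed over the eigenvalues of the induced linear map. In this paper we treat all of $\mathcal L$. The Fitting subgroup of $G\in\mathcal L$, i.e.\ its largest nilpotent normal subgroup, is finitely generated. Let $\n$ be the real Mal'cev Lie algebra of this subgroup modulo torsion. Write $\n=\bigoplus_\chi\n_\chi$, where $\n_\chi$ is the spectral subspace of $\gamma$ for the eigenvalues of modulus $e^\chi$, and put $\chi^+=\max(\chi,0)$. For $t\ge0$ let $\n^t$ be the span of all iterated brackets of vectors $x_1\in\n_{\chi_1},\ldots,x_k\in\n_{\chi_k}$ with $k\ge1$ and $\chi_1^++\cdots+\chi_k^+\ge t$. Set
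$$\ell(\gamma)=\int_0^\infty\dim\n^t\,dt .$$
Our main result (Theorem 6.3) is that
$$ha(\gamma)=\begin{cases}\ell(\gamma)&\text{if a positive power of $\gamma$ commutes with $G$ on $\n/[\n,\n]$},\\ \infty&\text{otherwise.}\end{cases}$$

Three features of this formula do not appear in the crystallographic case. First, commutators contribute entropy. On the Heisenberg group one gets twice the value suggested by the eigenvalues. Second, the entropy may be infinite while it is finite on a subgroup of index two, which answers [BG, Question 5.13]. Third, the semisimple part of a lattice contributes nothing by itself. Cocompactness is essential here, and the formula is false for $SL(3,\Z)$.

We know of no earlier calculation of $ha$ for general nilpotent groups or for lattices of higher rank. Other entropies for automorphisms of amenable or nilpotent groups are studied in [Ch], [Ko] and [CJ]. Our upper bound for nilpotent groups replaces the parallelepipeds of [Vo] and [BG] by convex hulls of brackets, in the spirit of the ball-box estimates of [NSW]. Accordingly, $\ell$ is a weighted form of the Bass--Guivarc'h growth exponent. In the semisimple case we use CAT(0) convexity and finite linearly controlled asymptotic dimension. The same hypotheses are used in the recent preprint [D] to prove a different estimate, vanishing of the decay rate. The related problem of controlling approximately invariant functions by the cardinality of the set to be approximated is studied by Ozawa [Oz].

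Section 2 collects general estimates for the amenable $\delta$-rank. Section 3 deals with nilpotent groups and section 4 with groups of nonpositive curvature. In section 5 we derive the facts we need about the structure of lattices. The main theorem and its consequences are in section 6.

\section{Estimates for the Amenable Rank}

Let $G$ admit an amenable action, let $S\subset G$ be finite and let $\delta>0$. By [BG, Prop.\ 2.6], the rank $ra(S,\delta)=ra_G(S,\delta)$ is the least cardinality of a set $F\subset G$ for which there are probability measures $\nu_x$ on $xF$, $x\in G$, with
$$\sup_x\|\nu_x-\nu_{xs}\|_1<\delta\qquad(s\in S).$$
(In the notation of [BG], $\nu_x(xg)=T(g)(x^{-1})$.) If $G$ is amenable, it is also the least size of the support of a probability measure $\mu$ with $\|s.\mu-\mu\|_1<\delta$ for $s\in S$.

The letter $\omega$ will denote a finite symmetric set containing $1$. For $\gamma\in Aut(G)$ put $\omega_n=\omega\cup\gamma(\omega)\cup\dots\cup\gamma^n(\omega)$. Then
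$$ha(\gamma)=\sup_{\omega,\delta}\ \limsup_{n\to\infty}\frac1n\log ra(\omega_n,\delta).$$
We have $ha(\gamma^m)=m\,ha(\gamma)$ for $m\geq 1$. The entropy does not increase on restriction to an invariant subgroup, and it is unchanged on dividing by a finite invariant normal subgroup [BG, 5.3, 5.5, 5.12]. We also use the following facts. The first is the triangle inequality, the second is shown in the proofs of [BG, 5.5, 5.8], and the third is [BG, Lem.\ 5.11].

\begin{itemize}
\item[(R1)] $ra(S^k,k\delta)\le ra(S,\delta)$.
\item[(R2)] If $S$ lies in a subgroup $H$, then $ra_H(S,\delta)\le ra_G(S,\delta)$. If $\pi$ is a quotient map with amenable kernel, then $ra(\pi(S),\delta)\le ra(S,\delta)$.
\item[(R3)] Let $M$ be normal, with $M$ and $G/M$ admitting amenable actions. Let $s\mapsto\bar s$ be the quotient map and $\varphi$ a set theoretic section with $\varphi(1)=1$. If $F\subset G/M$ realizes $ra(\bar S,\delta)$, then
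$$ra_G(S,2\delta)\le|F|\cdot ra_M\big(\{\varphi(\bar sy)^{-1}s\varphi(y):s\in S,\ y\in F\},\delta\big).$$
\end{itemize}

\begin{definition}
{\em Put $\Pi_n(\omega)=\omega\gamma(\omega)\cdots\gamma^n(\omega)$. A sequence $(S_n)_{n\ge1}$ of finite sets is {\em tame} if there are $\omega$ and $b$ such that $|S_n|\le bn$ and $S_n\subset(\Pi_n(\omega)\cup\Pi_n(\omega)^{-1})^b$ for all $n$.}
\end{definition}

Equivariant homomorphisms take tame sequences to tame sequences.

\begin{lemma}
Let $M$ be as in {\rm(R3)}. Assume that $\gamma(M)=M$ and that $\gamma$ is trivial on $G/M$. For all $\omega$ and $\delta$ there are a constant $c$ and a tame sequence $(S_n)$ of the group $M$ with $ra_G(\omega_n,2\delta)\le c\,ra_M(S_n,\delta)$.
\end{lemma}

\pf The image of $\omega_n$ in $G/M$ does not depend on $n$, so one set $F$ serves for all $n$ in (R3). The elements of $M$ which occur there have the form $u^{-1}\gamma^j(s)t$, where $0\le j\le n$ and $(s,t,u)$ runs through a fixed finite set of triples with $u^{-1}st\in M$. Put $c_j(t)=t^{-1}\gamma^j(t)$. Then $c_j(t)=a\gamma(a)\cdots\gamma^{j-1}(a)$ with $a=c_1(t)\in M$, and
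$$u^{-1}\gamma^j(s)t=c_j(u)\,\gamma^j(u^{-1}st)\,c_j(t)^{-1}.\qquad\Box$$

Our lower bounds use a version of Shannon entropy at a given scale. Let $\mu$ be a finitely supported probability measure on a group. For a subset $B$ containing $1$, put $I(B)=-\int\log\mu(Bx)\,d\mu(x)$. Then
$$0\le I(B)\le I(\{1\})\le\log|supp(\mu)|.$$

\begin{lemma}
Let $B$ and $B'$ contain $1$.

{\rm(1)} Let $E$ be a nonempty finite set such that the sets $Be$, $e\in E$, are pairwise disjoint and $BEE^{-1}\subset B'$. If $\|e.\mu-\mu\|_1\le\eta$ for all $e\in E$, then $I(B)-I(B')\ge-\log(|E|^{-1}+\eta)$.

{\rm(2)} If $B'^{-1}$ is a union of $k$ sets $D$ with $DD^{-1}\subset B$, then $I(B)-I(B')\le\log k$.
\end{lemma}

\pf (1) Let $r(x)=\mu(Bx)/\mu(B'x)\in[0,1]$, with $0/0=0$. Since $B'ex\supset BEx$ for $e\in E$, we have $\sum_{e\in E}r(ex)\le1$ for all $x$. Also $\int r(ex)\,d\mu(x)\ge\int r\,d\mu-\eta$. Hence $\int r\,d\mu\le|E|^{-1}+\eta$. Now apply Jensen's inequality to $I(B)-I(B')=-\int\log r\,d\mu$.

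(2) Summing over points of the support,
$$\int\frac{\mu(B'x)}{\mu(Bx)}\,d\mu(x)=\sum_y\mu(y)\sum_{x\in B'^{-1}y}\frac{\mu(x)}{\mu(Bx)} .$$
If $x\in Dy$ then $Bx\supset Dy$, so each $D$ contributes at most $1$ to the inner sum. Apply Jensen's inequality again. $\Box$

\section{The Nilpotent Case}

Let $N\neq1$ be a finitely generated torsion free nilpotent group and $\gamma\in Aut(N)$. We regard $N$ as a subgroup of its real Lie algebra $\n$, equipped with the Baker--Campbell--Hausdorff product. Lebesgue measure is invariant under left and right translations, and $N$ is contained in an additive lattice of $\n$ (cf.\ [Ra, Ch.\ II]). Let $d=\dim\n$, fix a norm $\|\cdot\|$, and define $\n^t$ and $\ell(\gamma)$ as in the introduction.

Fix $\omega\subset N$ spanning $\n$. Let $\Omega_n$ be the convex hull of all iterated brackets, of length at least one, of elements of $\omega_n$. It is the unit ball of a norm $|\cdot|_n$, and by construction
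$$|[x,y]|_n\le|x|_n|y|_n .$$
For a scalar $a$ we write $a\Omega_n$ for the ball of radius $a$. Estimates involving $n^{O(1)}$ or $\log n$ are meant for $n\ge2$.

\begin{lemma}
There are constants $c$ and $c_a$ $(a\ge1)$, independent of $n$, for which the following hold.

{\rm(1)} $\Omega_n\subset\Omega_{n+1}\subset c\Omega_n$.

{\rm(2)} A product of $r$ elements of $a\Omega_n$ lies in $c(ra)^d\Omega_n$. Moreover $|xy^{-1}|_n\le c_a|x-y|_n$ for $x,y\in a\Omega_n$.

{\rm(3)} $|x|_n\le n^{O(1)}e^{-nt}\|x\|$ for $x\in\n^t$, and $\log vol(\Omega_n)=n\ell(\gamma)+O(\log n)$.
\end{lemma}

\pf The elements of $\gamma(\omega)$ are linear combinations of those of $\omega$. Applying $\gamma^n$ and expanding brackets gives (1).

By the Baker--Campbell--Hausdorff formula, $x_1\cdots x_r$ is a combination of the brackets $[x_{i_1},[\ldots,x_{i_k}]]$, $k\le d$, with coefficients bounded in terms of $d$. In $xy^{-1}$ the linear term is $x-y$ and every other term involves $[x,y]=[x-y,y]$. This gives (2).

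If $x\in\n_\chi$, then $|x|_n\le|\gamma^{-n}x|_0\le n^{O(1)}e^{-n\chi}\|x\|$, and also $|x|_n\le|x|_0$. So $|x|_n\le n^{O(1)}e^{-n\chi^+}\|x\|$, and taking brackets proves the first part of (3). Conversely, the $\n_\chi$-component of an element of $\omega_n$ has norm at most $n^{O(1)}e^{n\chi^+}$. Hence each bracket defining $\Omega_n$ is a sum of boundedly many vectors, each lying in some $\n^t$ and having norm at most $n^{O(1)}e^{nt}$. Choose a basis $e_1,\ldots,e_d$ and weights $w_i\geq 0$ such that each $\n^t$ is spanned by the $e_i$ with $w_i\ge t$. We have shown that each of $\Omega_n$ and the box $\{\sum s_ie_i:|s_i|\le e^{nw_i}\}$ lies in an $n^{O(1)}$-dilate of the other. Finally, $\sum w_i=\ell(\gamma)$. $\Box$

\begin{proposition}
For all $b,\delta>0$ we have $ra_N(N\cap n^b\Omega_n,\delta)\le n^{O(1)}e^{n\ell(\gamma)}$.
\end{proposition}

\pf Put $B=N\cap n^b\Omega_n$. Since $N$ lies in an additive lattice and $\Omega_n\supset\Omega_0$, we have $|N\cap a\Omega_n|=O(vol(a\Omega_n))$ for $a\ge1$. Lemma 3.1 therefore gives $|B^{n^2+1}|\le n^{O(1)}e^{n\ell(\gamma)}$. For large $n$ this is less than $(1+\delta/2)^{n^2}$. So $|B^{r+1}|<(1+\delta/2)|B^r|$ for some $1\le r\le n^2$, and the uniform measure on $B^r$ gives the required bound. $\Box$

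For the lower bound we approximate points of $\n$ by words of bounded length in $\omega_n$.

\begin{lemma}
There is a constant $c_0$ with the following property. For each $a\ge1$ there is $k$ such that $a\Omega_n\subset(c_0\Omega_n)\,\omega_n^k$ for all $n$.
\end{lemma}

\pf Let $\Omega_n^{(i)}$ be the convex hull of the brackets of length at least $i$. Thus $\Omega_n^{(1)}=\Omega_n$ and $\Omega_n^{(d+1)}=\{0\}$. By Carath\'eodory's theorem, any $y\in a\Omega_n^{(i)}$ is a sum of at most $d+1$ terms $t_jb_j$, where $0\le t_j\le a$ and $b_j$ is a bracket of length between $i$ and $d$. Let $\hat b_j$ be the group commutator with the same entries and parentheses as $b_j$. It is a word of bounded length in $\omega_n$, and $\hat b_j-b_j$ lies in a bounded dilate of $\Omega_n^{(i+1)}$. Put
$$x=\sum_j(t_j-\lfloor t_j\rfloor)b_j\in(d+1)\Omega_n,\qquad w=\prod_j\hat b_j^{\lfloor t_j\rfloor}.$$
The terms linear in the $b_j$ cancel in $y'=x^{-1}yw^{-1}$. Hence $y=xy'w$ with $y'\in a'\Omega_n^{(i+1)}$, where $a'$ and the length of $w$ are bounded in terms of $a$ and $d$. Starting from $i=1$, after $d$ steps we obtain $y=x_1\cdots x_dw_d\cdots w_1$. By Lemma 3.1(2), $|x_1\cdots x_d|_n$ is bounded independently of $a$ and $n$. $\Box$

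\begin{theorem}
For every $\gamma\in Aut(N)$ we have $ha(\gamma)=\ell(\gamma)$.
\end{theorem}

\pf Proposition 3.2 gives $ha(\gamma)\le\ell(\gamma)$. For the converse fix $m\ge1$. The constants $c_1,c_2,\ldots$ below depend on neither $m$ nor $n$. Put $v_n=vol(\Omega_{n+m})/vol(\Omega_n)\le c^{dm}$.

By Lemmas 3.1 and 3.3 there is $k=k(m)$ such that $\Omega_{n+m}\subset(c_0\Omega_n)W$, where $W=\omega_n^k\cap c_1\Omega_{n+m}$. Choose a maximal $E\subset W$ for which the sets $\Omega_ne$, $e\in E$, are disjoint. Then $W\subset\Omega_n\Omega_nE$, so $\Omega_{n+m}\subset(c_2\Omega_n)E$. Comparing volumes gives $|E|\ge v_n/c_3$. Also $\Omega_nEE^{-1}\subset c_4\Omega_{n+m}$.

Let $\delta=k^{-1}c^{-dm}$, let $\mu$ realize $ra(\omega_{rm},\delta)$, and let $n\le rm$. Then $\|e.\mu-\mu\|_1\le k\delta\le1/v_n$ for $e\in E$. By Lemma 2.3(1),
$$I(\Omega_n)-I(c_4\Omega_{n+m})\ge\log v_n-\log(c_3+1).$$
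A ball of radius $c_4$ in any $d$-dimensional normed space is a union of boundedly many sets of a prescribed small diameter. So Lemmas 3.1(2) and 2.3(2) give $I(\Omega_{n+m})-I(c_4\Omega_{n+m})\le c_5$. Thus $I(\Omega_n)-I(\Omega_{n+m})\ge\log v_n-c_6$. Summing over $n=0,m,\ldots,(r-1)m$ yields
$$\log ra(\omega_{rm},\delta)\ge I(\Omega_0)\ge\log\frac{vol(\Omega_{rm})}{vol(\Omega_0)}-c_6r .$$
Letting $r\to\infty$ we get $ha(\gamma)\ge\ell(\gamma)-c_6/m$, and $m$ was arbitrary. $\Box$

\section{Groups of Nonpositive Curvature}

Let $\Lambda$ act properly and cocompactly by isometries on a proper CAT(0) space $X$ with base point $o$. We assume that $X$ has finite linearly controlled asymptotic dimension. This means that for all large $r$ there is a cover by sets of diameter $O(r)$ such that every set of diameter at most $r$ meets $O(1)$ members.

Normalize the functions $p\mapsto\max(0,r/2-d(p,U))$, for $U$ in such a cover, to a partition of unity. Assign to each $U$ an element $g\in\Lambda$ with $go$ within bounded distance of $U$. After rescaling $r$, we obtain constants $c,R$ and probability measures $\kappa^r_p$ on $\Lambda$, for $p\in X$ and $r\ge R$, such that
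$$supp(\kappa^r_p)\subset\{g:d(go,p)\le r\},\qquad\|\kappa_p^r-\kappa^r_q\|_1\le c\,d(p,q)/r .$$
If $S$ moves $o$ by $O(n)$, these measures only give $\log ra(S,\delta)=O(n/\delta)$. The next lemma shrinks their supports by projecting onto a nested family of almost convex sets.

\begin{lemma}
Given $\delta>0$ and an integer $t\ge1$, there is a constant $c'$ with the following property. Let $S\subset\Lambda$ be finite and symmetric, with $d(o,so)\le D$ for $s\in S$. Let $o\in H_0\subset H_1\subset\cdots$ be compact subsets of $X$ such that $H_{k+1}$ contains $SH_k$ and the midpoint of any two points of $H_k$. Then for every integer $m\ge1$,
$$ra(S,\delta)\le\big|\{g\in\Lambda:d(go,H_{tm})\le c'(1+Dm^{-t/2})\}\big| .$$
\end{lemma}

\pf Put $\eta=\delta/(t+2)$, $r_0=R+cD/\eta$ and $r_{i+1}=R+4cr_i/(\eta\sqrt m)$. Then $r_t\le c'(1+Dm^{-t/2})$ for a suitable $c'$. It suffices to construct, for $0\le i\le t$, probability measures $\nu^i_x$ on $\{g:d(go,xH_{im})\le r_i\}$ with $\|\nu^i_x-\nu^i_{xs}\|_1\le(i+1)\eta$ for $s\in S$.

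Start with $\nu^0_x=\kappa^{r_0}_{xo}$. Choose a point $p_k(x,g)$ of $xH_k$ nearest to $go$, and define
$$\nu_x^{i+1}=\frac1m\sum_{k=im+1}^{(i+1)m}\ \sum_g\nu^i_x(g)\,\kappa^{r_{i+1}}_{p_k(x,g)} .$$
This measure has the required support. Fix $x\in\Lambda$, $s\in S$ and $g\in supp(\nu^i_x)$. Write $p_k=p_k(x,g)$, $p_k'=p_k(xs,g)$ and $a_k=d(go,xH_k)^2$. The $a_k$ are nonincreasing, and $a_{im}\le r_i^2$.

Since $xH_{k-1}\subset xsH_k\subset xH_{k+1}$, both $p_k$ and $p_k'$ lie in $xH_{k+1}$ and have squared distance at most $a_{k-1}$ from $go$. Their midpoint lies in $xH_{k+2}$. The CAT(0) midpoint inequality therefore gives
$$a_{k+2}\le a_{k-1}-\tfrac14d(p_k,p_k')^2 .$$
Summing over $im<k\le(i+1)m$, we find $\sum_kd(p_k,p'_k)^2\le12r_i^2$. So the average of the $d(p_k,p_k')$ is at most $4r_i/\sqrt m$, and
$$\|\nu_x^{i+1}-\nu_{xs}^{i+1}\|_1\le\|\nu^i_x-\nu^i_{xs}\|_1+\frac{4cr_i}{r_{i+1}\sqrt m}\le(i+2)\eta.\qquad\Box$$

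\begin{theorem}
Let $S_n\subset\Lambda$ be finite sets whose elements have word length at most $D_n$. Assume either that

{\rm(1)} $\log|S_n|=o(n)$ and $D_n=O(n)$, or that

{\rm(2)} $X$ is the hyperbolic plane and $|S_n|,D_n\le n^{O(1)}$.

\noindent Then $\log ra(S_n,\delta)=o(n)$ for every $\delta>0$.
\end{theorem}

\pf We may assume that $S_n$ is symmetric and contains $1$. By cocompactness, for any $p\in X$ and $r\ge1$ there are at most $e^{O(r)}$ elements $g$ with $d(go,p)\le r$.

(1) Let $H_0=\{o\}$, and let $H_{k+1}$ consist of $S_nH_k$ and the midpoints of pairs from $H_k$. Then $|H_{k+1}|\le2|S_n||H_k|^2$, so $|H_m|\le(2|S_n|)^{2^m}$. Lemma 4.1 with $t=1$ gives
$$\log ra(S_n,\delta)\le2^m\log(2|S_n|)+O(1+n/\sqrt m),$$
with an implied constant independent of $m$ and $n$. Divide by $n$, let $n\to\infty$, and then let $m\to\infty$.

(2) Let $H_k$ be the convex hull of $S_n^ko$. Triangulating this polygon shows that each of its points is within distance $1$ of a segment joining two points of $S_n^ko$. So $H_k$ is covered by $O(|S_n|^{2k}(1+kD_n))$ balls of radius $2$. Take $m=\lceil\sqrt n\,\rceil$, and fix $t$ so large that $D_nm^{-t/2}$ is bounded. Lemma 4.1 gives $\log ra(S_n,\delta)=O(\sqrt n\log n)$. $\Box$

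By a {\em product lattice} we mean a group $\Lambda_1\times\cdots\times\Lambda_r$, $r\ge0$, where each $\Lambda_i$ is a torsion free irreducible uniform lattice in a connected semisimple Lie group with trivial center and no compact factors. Call an automorphism {\em pure} if it preserves each $\Lambda_i$ and each restriction is of one of the following types.
\begin{itemize}
\item[(a)] It is inner.
\item[(b)] $\Lambda_i\subset PSL(2,\R)$, and the outer class is that of a product of powers of Dehn twists about disjoint curves.
\item[(c)] $\Lambda_i\subset PSL(2,\R)$, and the outer class is that of an orientation preserving homeomorphism with a pseudo-Anosov component.
\end{itemize}
Every automorphism which permutes the factors has a pure power. Indeed, $Out(\Lambda_i)$ is finite by Mostow rigidity [Mo2] unless the ambient group is $PSL(2,\R)$. In that case the Dehn--Nielsen--Baer theorem and the Nielsen--Thurston classification apply (cf.\ [FM]).

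\begin{proposition}
If $\gamma$ is a pure automorphism of a product lattice and $(S_n)$ is tame, then $\log ra(S_n,\delta)=o(n)$ for every $\delta>0$.
\end{proposition}

\pf By (R3) we may assume that there is a single factor $\Lambda$. If $\gamma$ is conjugation by $u$, then
$$a_0\gamma(a_1)\cdots\gamma^n(a_n)=a_0ua_1u\cdots ua_nu^{-n}.$$
So in case (a) the elements of $S_n$ have length $O(n)$. Symmetric spaces of noncompact type have finite linearly controlled asymptotic dimension [LS, 3.6], and Theorem 4.2(1) applies.

In case (c) the same identity gives length $O(n)$ in $\Lambda\rtimes_\gamma\Z$. This is the fundamental group of the mapping torus, a closed Haken $3$-manifold with an atoroidal piece. Such a manifold has a metric of nonpositive curvature [Le, Thm.\ 3.3], and its fundamental group has finite linearly controlled asymptotic dimension [MS]. Apply Theorem 4.2(1) to this group, and then (R2).

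In case (b), $\gamma={\rm Ad}(g)\circ\tau$, where the multitwist $\tau$ is supported away from the base point. For fixed $a$ the length of $\tau^j(a)$ is $O(j)$. Since $\gamma^j={\rm Ad}(g\tau(g)\cdots\tau^{j-1}(g))\circ\tau^j$, the length of $\gamma^j(a)$ is $O(j^2)$. So the elements of $S_n$ have length $O(n^3)$, and Theorem 4.2(2) applies. $\Box$

\section{The Structure of Uniform Lattices}

Let $G\in\mathcal L$ and $\gamma\in Aut(G)$. Note that $G$ is finitely generated. We use freely the basic theory of lattices in [Ra]. We also need the following theorem of Mostow ([Mo1, Lem.\ 3.9]; see also [Ge]): if no compact factor of a Levi subgroup of a connected Lie group centralizes the radical, then every lattice meets the nilradical in a lattice.

We begin with a normalization. Consider homomorphisms with finite kernel from finite index subgroups of $G$ onto uniform lattices in connected Lie groups $L$. Choose one with $\dim L$ minimal, and divide $L$ by its largest compact normal subgroup. The center of $L$ is then torsion free. By Selberg's lemma, applied in the adjoint representation, we may shrink the domain so that it is characteristic in $G$ and has torsion free image. The kernel is now the set of torsion elements of the domain. So it is characteristic in $G$, and we divide $G$ by it.

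This does not change $ha(\gamma)$. Moreover, dividing by a finite normal subgroup or passing to a normal subgroup of finite index changes the Fitting subgroup only up to finite kernel and finite index. Hence it does not change $\n$ or the actions on $\n$. We may therefore assume that $G$ has a characteristic torsion free subgroup $G_0$ of finite index which is a uniform lattice in $L$.

Let $U$ be the nilradical of $L$ and $\mathfrak u$ its Lie algebra. Since $L$ has no nontrivial compact normal subgroup, $U$ is simply connected and Mostow's theorem applies. Thus $G_0\cap U$ is a lattice in $U$, and $G_0$ has discrete image in the reductive group $L/U$. Let $P$ be the preimage in $L$ of the center of $L/U$. Then $[L,P]\subset U$, and $\bar L=L/P$ is a product of simple Lie groups with trivial center.

\begin{lemma}
The image of $G_0$ in $\bar L$ is Zariski dense and discrete. The Fitting subgroup $N$ of $G_0$ is finitely generated and nilpotent, and $G_0\cap U\subset N\subset P$.
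\end{lemma}

\pf Let $\bar L_c$ be the product of the compact factors of $\bar L$. Let $B$ be the closure of the projection of $G_0$ to $\bar L_c$, and $L_1$ the preimage of $B$ in $L$. The space $L/L_1=\bar L_c/B$ has finite fundamental group, so $L_1$ has finitely many components. It contains $G_0$ as a uniform lattice, so minimality of $\dim L$ forces $B=\bar L_c$. Together with the Borel density theorem this gives Zariski density.

Suppose that $g_i\in G_0$ and $g_i\to1$ in $\bar L$. For each generator $s$ of $G_0$ we have $[g_i,s]\to1$ in $L/U$, so $[g_i,s]\in U$ for large $i$. The image of $g_i$ in $\bar L$ then centralizes a Zariski dense subgroup, and hence is trivial. This proves discreteness.

By Zariski density every nilpotent normal subgroup of $G_0$ lies in $G_0\cap P$. This group is polycyclic, because discrete central subgroups of $L/U$ are finitely generated. The assertions about $N$ follow. $\Box$

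Thus $\n$ is the Lie algebra of $N$. Refine the upper central series of $N$ to a series, invariant under $G$ and $\gamma$, whose factors $A_i$ are free abelian with $A_i\otimes\mathbb Q$ simple over $G\rtimes_\gamma\Z$. Let $V=\bigoplus A_i\otimes\R$. Denote by $\rho$ the action of $G$ on $V$ and by $T$ that of $\gamma$. These are given by integer matrices, and $\rho(\gamma(g))=T\rho(g)T^{-1}$. By Clifford's theorem each $A_i\otimes\R$ is a semisimple $G$-module. Put $K=\ker\rho$.

\begin{lemma}
The restriction $\rho|_{G_0}$ extends to a continuous representation $\sigma$ of $L$. Up to trivial summands, $\sigma$ is the semisimplification of $\mathfrak u$. Let $\mathfrak s$ be the image under $d\sigma$ of a Levi subalgebra. Then the Zariski closure of $\rho(G)$ has Lie algebra $\mathfrak h=\mathfrak s\oplus\mathfrak t$, where $\mathfrak t$ is central in $\mathfrak h$ and consists of semisimple matrices.
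\end{lemma}

\pf Let $\sigma$ be the semisimplification of the $L$-module $\mathfrak u$, with $\dim\n-\dim\mathfrak u$ trivial summands added. It is trivial on $U$. So $\sigma(P)$ is central in $\sigma(L)$, and it consists of semisimple matrices by Schur's lemma. Let $\mathfrak t_0$ and $\mathfrak h$ be the Lie algebras of the Zariski closures of $\sigma(P)$ and $\sigma(G_0)$. Then $\mathfrak h\subset\mathfrak s\oplus\mathfrak t_0$, and $\mathfrak h$ projects onto $\mathfrak s$ by Lemma 5.1. Hence $[\mathfrak h,\mathfrak h]=\mathfrak s$ and $\mathfrak h=\mathfrak s\oplus(\mathfrak h\cap\mathfrak t_0)$. In particular $\sigma|_{G_0}$ is semisimple.

The inclusion $G_0\cap U\subset N$ makes $\mathfrak u$ a $G_0$-submodule of $\n$. The action on $\n/\mathfrak u$ is trivial, since $[G_0,N]\subset G_0\cap U$. So the semisimple representations $\sigma|_{G_0}$ and $\rho|_{G_0}$ have the same composition factors, and we may identify them. $\Box$

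\begin{proposition}
Either a positive power of $T$ commutes with $\rho(G)$, or there is $s\in G$ with $\limsup_n\frac1n\log\|\rho(\gamma^n(s))\|>0$.
\end{proposition}

\pf The real span $W$ of $\rho(G)$ is a semisimple algebra. The integer span of $\rho(G)$ is a lattice in $W$ which is preserved by ${\rm Ad}(T)$. If the second alternative fails, then ${\rm Ad}(T)|_W$ has spectral radius at most one. By Kronecker's theorem, ${\rm Ad}(T^m)|_W$ is then unipotent for some $m\ge1$. Its logarithm is a nilpotent rational derivation of $W$, so it equals ${\rm ad}(Y)$ for a rational matrix $Y\in W$. Replacing $Y$ by its nilpotent part, we may take $Y$ nilpotent. We must show that $Y=0$.

Let $H$ be the Zariski closure of $\rho(G)$. The matrices $e^{tY}$ normalize $H$ for $t\in\Z$, hence for all $t\in\R$. Differentiating $e^{tY}he^{-tY}h^{-1}$ gives $Y-hYh^{-1}\in\mathfrak h$ for $h\in H$. Since $H$ is reductive, $\mathfrak h$ has an ${\rm Ad}(H)$-invariant complement in $W$. The component of $Y$ in this complement is fixed by $H$, so it is central in $W$ and therefore semisimple. By Lemma 5.2, $Y=Y_1+Y_2$ with $Y_1\in\mathfrak s$ and with $Y_2$ semisimple and commuting with $Y_1$. Thus $Y$ is the nilpotent part of $Y_1$, and so $Y\in\mathfrak s$.

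By the Jacobson--Morozov theorem there are $g_i\in L$ with $\sigma(g_i)Y\sigma(g_i)^{-1}\to0$. Since $G_0$ is cocompact, we may take $g_i\in G_0$. These conjugates then have bounded denominators, so $Y=0$. $\Box$

Let $Z$ be the center of $N$. Recall that a quasimorphism is a function $q$ whose coboundary $q(xy)-q(x)-q(y)$ is bounded.

\begin{proposition}
There is a characteristic subgroup $C$ of $G$ with the following properties.

{\rm(1)} $C$ centralizes $N$, $C\cap N=Z$, and $NC$ is a subgroup of finite index in $K$.

{\rm(2)} $\Lambda=C/Z$ is a product lattice whose factors are permuted by $\gamma$.

{\rm(3)} There is a finite dimensional space $Q$ of real quasimorphisms on $C$ such that $q(zc)=q(z)+q(c)$ for $q\in Q$, $z\in Z$, $c\in C$, and restriction maps $Q$ onto $Hom(Z,\R)$. It is invariant under every power of $\gamma$ which is pure on $\Lambda$.
\end{proposition}

\pf Let $J=\ker\sigma$, $J_P=J\cap P$ and $K_0=G_0\cap J$. Let $\Sigma$ be the connected subgroup of $L$ belonging to the largest semisimple ideal of its Lie algebra. It has no compact factors, it centralizes $P$, and it lies in $J$.

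We claim that $J=J_P\Sigma$. The image of $J$ in $\bar L$ is normal, so it is a product of simple factors. If a simple factor of a Levi subgroup maps onto one of these, then its image under $\sigma$ lies in the abelian group $\sigma(P)$, and so is trivial. By complete reducibility this factor acts trivially on $\mathfrak u$, and then on the radical. So it lies in $\Sigma$, which proves the claim.

Since $\rho(G_0)$ is discrete, $G_0J$ is closed, and so $K_0$ is cocompact in $J$. By Lemma 5.1 its image in $\bar\Sigma=J/J_P$ is discrete. Hence this image is a uniform lattice, and $K_0\cap P$ is cocompact in $J_P$. The group $K_0\cap P$ contains $N$, is abelian modulo $N$ and centralizes the $A_i$. So it is nilpotent, and $K_0\cap P=N$.

Thus $J=N\Theta\Sigma$ for a compact set $\Theta\subset J_P$. Modulo inner automorphisms of $N$, every element of $K_0$ acts on $N$ as conjugation by an element of $\Theta$. There are only finitely many such automorphisms, because $N$ is discrete and finitely generated. Let $C_0\subset K_0$ be the centralizer of $N$ in $G_0$. We conclude that $NC_0$ has finite index in $K_0$, and that $\Lambda'=C_0/Z$ is a uniform lattice in $\bar\Sigma$.

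Write $\bar\Sigma=\prod\Sigma_i$, where the $\Lambda'_i=\Lambda'\cap\Sigma_i$ are irreducible lattices [Ra, Thm.\ 5.22]. By Borel density, the centralizer in $\Lambda'$ of a normal subgroup is the intersection of $\Lambda'$ with a product of simple factors. The $\Lambda_i'$ are the minimal nontrivial centralizers of this kind, so all automorphisms permute them. Let $\Lambda_i$ be the intersection of the subgroups of index at most $k$ in $\Lambda_i'$, with $k$ so large that every $\Lambda_i$ is torsion free. The preimage $C$ of $\prod\Lambda_i$ in $C_0$ is characteristic in $G$ and satisfies (1) and (2).

For (3), let $D$ be the centralizer of $N$ in $J_P$. Then $C\subset D\Sigma$, and $D\cap\Sigma$ is the center of $\Sigma$. We check that $D$ is abelian. The group $J_P$ acts unipotently on $\mathfrak u$ and is abelian modulo $U$. So it is nilpotent, and its identity component is $U$. Hence $NU$, being open and cocompact, has finite index in $J_P$. Now $D$ centralizes the lattice $G_0\cap U$, hence $U$, hence $NU$. So the center of $D$ has finite index, and $[D,D]$ is finite by Schur's theorem. It lies in the torsion free group $U$, and is therefore trivial.

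Let $\tilde\Sigma$ be the universal cover of $\Sigma$. If a simple factor of $\tilde\Sigma$ has infinite center, then that center has rank one, and the factor carries a homogeneous quasimorphism which does not vanish on the center. This is the Guichardet--Wigner quasimorphism (cf.\ [BaG], [BSH]). For the universal cover of $PSL(2,\R)$ it is the translation number. Regard these quasimorphisms as functions $\tau_j$ on $\tilde\Sigma$. Homogeneous quasimorphisms are class functions and are additive on commuting elements. So the coboundary of $\tau_j$ descends to a bounded conjugation invariant function $e_j$ on $\bar\Sigma\times\bar\Sigma$ with $e_j(1,\cdot)=0$.

Let $Q$ be the space of real functions on $C$ whose coboundary is the pullback of a linear combination of the $e_j$. It is finite dimensional because $C$ is finitely generated, and its members satisfy $q(zc)=q(z)+q(c)$. A pure automorphism preserves each $e_j|_{\Lambda\times\Lambda}$. This is clear on a factor of type (a). On a factor of type (b) or (c) the automorphism is implemented by an orientation preserving homeomorphism of the circle at infinity, and conjugation by a lift of this homeomorphism preserves translation numbers. So $Q$ has the stated invariance.

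Finally, let $\psi\in Hom(Z,\R)$. Extend $\psi$ to a homomorphism on the abelian group $D$. Its pullback to the center of $\tilde\Sigma$ is the restriction of a linear combination $\tau$ of the $\tau_j$. The function $(x,y)\mapsto\psi(x)+\tau(y)$ on $D\times\tilde\Sigma$ then descends to $D\Sigma$. Its restriction to $C$ belongs to $Q$ and extends $\psi$. $\Box$

\section{The Entropy Formula}

We keep the notation of section 5 and treat the two alternatives of Proposition 5.3 in turn. Put $M=NC$. If a power of $\gamma$ is trivial on $G/K$, then all orbits of $\gamma$ on $G/M$ are finite, since $K/M$ is finite. As $G$ is finitely generated, it follows that $\gamma$ has finite order on $G/K$ if and only if it has finite order on $G/M$.

\begin{proposition}
If a positive power of $T$ commutes with $\rho(G)$, then $ha(\gamma)=\ell(\gamma)$.
\end{proposition}

\pf Theorem 3.4 and monotonicity give $ha(\gamma)\ge\ell(\gamma)$. Both sides are multiplied by $m$ when $\gamma$ is replaced by $\gamma^m$. So we may assume that $\gamma$ is trivial on $G/M$ and pure on $\Lambda=C/Z=M/N$. The group $G/M$ maps with finite kernel onto a group of integer matrices, so it admits an amenable action. By Lemma 2.2 it suffices to prove that
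$$\log ra_M(S_n,2\delta)\le n\ell(\gamma)+o(n)$$
for every tame sequence $(S_n)$ of $M$ and every $\delta>0$. If $N=1$ this is Proposition 4.3, so assume that $N\ne1$.

Since $N$ and $C$ commute, there are finite sets $\omega\subset N$ and $\omega'\subset C$ such that every $s\in S_n$ has the form $s=ac$, where $a$ is a product of $O(n)$ elements of $\omega_n$ and $c$ is a product of $O(n)$ elements of $\omega'_n$. Enlarge $\omega$ so that it spans $\n$, and form the norms $|\cdot|_n$ of section 3. By Lemma 3.1(2), $|a|_n\le n^{O(1)}$.

We next construct a central coordinate for $c$. Evaluation gives a $\gamma$-equivariant quasimorphism $C\to Q^*$. By Proposition 5.4(3), its restriction to $Z$ identifies $\mathfrak z=Z\otimes\R\subset\n$ with an invariant subspace of $Q^*$. Choose a linear projection $Q^*\to\mathfrak z$ which maps each spectral subspace $Q^*_\chi$ into $\mathfrak z_\chi$. Composing, we get a quasimorphism $f:C\to\mathfrak z$ with $f(zx)=z+f(x)$ for $z\in Z$.

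For $x\in\omega'_n$, the $\mathfrak z_\chi$-component of $f(x)$ has norm at most $n^{O(1)}e^{n\chi^+}$. Since $\mathfrak z_\chi\subset\n^{\chi^+}$, Lemma 3.1(3) gives $|f(x)|_n\le n^{O(1)}$. Since $f$ is a quasimorphism, it follows that $|f(c)|_n\le n^{O(1)}$ for the elements $c$ above.

As $Z$ is cocompact in $\mathfrak z$, there is a section $\varphi:\Lambda\to C$ with $\varphi(1)=1$ such that $f\circ\varphi$ is bounded. For $s=ac\in S_n$ and any $y\in\Lambda$,
$$\varphi(\bar sy)^{-1}s\varphi(y)=az,\quad\text{where }z\in Z\text{ and }z\varphi(\bar sy)=c\varphi(y).$$
Applying $f$ to the last equation gives $z=f(c)+O(1)$. Thus $az\in n^b\Omega_n$ for a constant $b$. By (R3),
$$ra_M(S_n,2\delta)\le ra_\Lambda(\bar S_n,\delta)\cdot ra_N(N\cap n^b\Omega_n,\delta).$$
The first factor is $e^{o(n)}$ by Proposition 4.3. The second is at most $n^{O(1)}e^{n\ell(\gamma)}$ by Proposition 3.2. $\Box$

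\begin{proposition}
If $\limsup_n\frac1n\log\|\rho(\gamma^n(s))\|>0$ for some $s\in G$, then $ha(\gamma)=\infty$.
\end{proposition}

\pf By semisimplicity there are $\alpha>0$, a factor $A=A_i$ and a simple $G$-submodule $V_0\subset A\otimes\mathbb C$ such that $\gamma^n(s)$ has norm at least $e^{\alpha n}$ on $V_0$ for infinitely many $n$. We consider only these $n$. Let $p:A\otimes\mathbb C\to V_0$ be a $G$-equivariant projection, and choose $v_0\in A$ with $p(v_0)\ne0$. By Burnside's theorem there is a finite set $\Phi\subset G$ whose image spans $End(V_0)$. By compactness there is then $c>0$ with
$$\max_{f\in\Phi}\|afv\|\ge c\|a\|\|v\|\qquad(a\in End(V_0),\ v\in V_0).$$
Let $\omega$ contain $s$, $\Phi$ and a lift of $v_0$ to $N$.

Fix $k\ge1$. Choose $f_0,\ldots,f_{k-1}\in\Phi$ successively so that the vectors $v_{i+1}=\gamma^n(s)f_iv_i$ satisfy $\|p(v_{i+1})\|\ge ce^{\alpha n}\|p(v_i)\|$. Form the list consisting of $v_0$ followed by the vectors
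$$\gamma^j(s)f_iv_i\qquad(0\le i<k,\ 0\le j\le n),$$
in lexicographic order of $(i,j)$. Since $G$ acts by conjugation, each term has a lift in $\omega_n^{4k+1}$.

There is a constant $b\ge1$, independent of $k$ and $n$, such that the norm of each term after the first is at most $b$ times the largest preceding norm. For $j<(\dim V)^2$ this follows by comparison with $v_i$. For the other $j$ it follows from the linear recurrence for $j\mapsto\rho(\gamma^j(s))$ given by the Cayley--Hamilton theorem for ${\rm Ad}(T)$.

Put $w_0=v_0$, and let $w_{i+1}$ be the first term of norm greater than $5\|w_i\|$, as long as there is one. Then $\|w_{i+1}\|\le5b\|w_i\|$. The list ends with $v_k$, so we obtain $w_0,\ldots,w_t$ with
$$t\ge\frac{\alpha kn}{\log(5b)}-O_k(1).$$
Let $B_i$ be the ball of radius $2\|w_i\|$ about $0$ in $A$, and let $\mu$ realize $ra_A(\{w_1,\ldots,w_t\},1/4)$. Lemma 2.3(1) with $E=\{0,w_i\}$ gives $I(B_{i-1})-I(B_i)\ge\log(4/3)$. Summing over $i$ and using (R1) and (R2), we get
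$$\log ra_G\Big(\omega_n,\frac1{16k+4}\Big)\ge\log|supp(\mu)|\ge t\log(4/3).$$
Hence $ha(\gamma)\ge k\alpha\log(4/3)/\log(5b)$ for every $k$. $\Box$

\begin{theorem}
Let $G$ have a subgroup of finite index which is a uniform lattice in a connected Lie group. Let $\n$ be the real Lie algebra of its Fitting subgroup modulo torsion, and let $\gamma\in Aut(G)$. If a positive power of $\gamma$ commutes with the action of $G$ on $\n/[\n,\n]$, then
$$ha(\gamma)=\int_0^\infty\dim\n^t\,dt .$$
Otherwise $ha(\gamma)=\infty$.
\end{theorem}

\pf Normalize $G$ as in section 5, and let $K'$ be the kernel of its action on $\n/[\n,\n]$. Clearly $M\subset K'$. The group $K'$ acts unipotently on $\n$, hence on $V$. Being normal, it also acts semisimply on $V$, so $K'\subset K$. Therefore $\gamma$ has finite order on $G/K'$ if and only if it has finite order on $G/K$. The former is the condition in the statement, and the latter says that a positive power of $T$ commutes with $\rho(G)$. Now apply Propositions 5.3, 6.1 and 6.2. $\Box$

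If $G$ is virtually nilpotent, then it acts on $\n/[\n,\n]$ through a finite group, and the first case always occurs. If $G$ is crystallographic, then $\n$ is abelian and we recover [BG, Cor.\ 6.7]. The next corollary determines exactly how far the formula given there extends.

\begin{corollary}
Let $G\in\mathcal L$ and $ha(\gamma)<\infty$. Then $ha(\gamma)\ge\sum\log\max(1,|\lambda|)$, summed over the eigenvalues of $\gamma$ on $\n$. Equality holds if and only if $\n_+=\bigoplus_{\chi>0}\n_\chi$ commutes with $\n_-=\bigoplus_{\chi<0}\n_\chi$.
\end{corollary}

\pf For $t>0$ we have $\n^t\supset\bigoplus_{\chi\ge t}\n_\chi$, and integrating dimensions gives the inequality. If $[\n_\chi,\n_{\chi'}]\ne0$ with $\chi>0>\chi'$, then the inclusion is strict for $(\chi+\chi')^+<t\le\chi$. If $[\n_+,\n_-]=0$, then $\n_+$ and $\n_-$ are ideals. Every bracket with entries in both then vanishes, and the inclusion is an equality. $\Box$

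\begin{corollary}
Every automorphism $\gamma$ of a uniform lattice $G$ in a connected semisimple Lie group with finite center has $ha(\gamma)=0$. The induced automorphism of $C^*_r(G)$ has Voiculescu--Brown topological entropy zero.
\end{corollary}

\pf Dividing the Lie group by its center and its compact factors changes $G$ by a finite kernel. So $\n=0$ by Borel density, and Theorem 6.3 applies. The topological entropy is at most $ha(\gamma)$ by [BG, Prop.\ 3.3]. $\Box$

We also obtain a positive answer to [BG, Question 5.17] within $\mathcal L$.

\begin{corollary}
If $G_1,G_2\in\mathcal L$ and $\gamma_i\in Aut(G_i)$, then $ha(\gamma_1\times\gamma_2)=ha(\gamma_1)+ha(\gamma_2)$.
\end{corollary}

\pf The Lie algebra $\n$ and the subspaces $\n^t$ of the product are the direct sums of those of the factors. The commutation condition holds for the product exactly when it holds for both factors. $\Box$

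In the following examples, $a=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\lambda=(3+\sqrt5)/2$ is its larger eigenvalue.

\begin{example}
{\em Let $\gamma$ be an automorphism of the integer Heisenberg group which induces $a$ on the abelianization. Its eigenvalues on $\n$ are $\lambda,\lambda^{-1},1$. For $0<t\le\log\lambda$ the space $\n^t$ is spanned by the expanding line and the center, and for larger $t$ it is zero. Hence $ha(\gamma)=2\log\lambda$.}
\end{example}

\begin{example}
{\em Let $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $waw^{-1}=a^{-1}$. The polycyclic group $G=\Z^2\rtimes\langle a,w\rangle$ contains $H=\Z^2\rtimes\langle a,-1\rangle$ with index two. Both have Fitting subgroup $\Z^2$. Let $\gamma={\rm Ad}(a)$. No positive power of $a$ commutes with $w$, so
$$ha(\gamma|_H)=\log\lambda,\qquad ha(\gamma)=\infty .$$
This answers [BG, Question 5.13] in the negative. By Theorem 6.3, the entropy of an automorphism of a group in $\mathcal L$ can differ from its entropy on an invariant subgroup of finite index only by being infinite.}
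\end{example}

The group $G$ of the last example embeds in $SL(3,\Z)$. By monotonicity, $SL(3,\Z)$ has an inner automorphism of infinite dual entropy, although its Fitting subgroup is trivial. So the word ``uniform'' cannot be removed from Theorem 6.3 or Corollary 6.5. We do not know what should replace the formula in that setting.

\begin{question}
What is the dual entropy of an arbitrary inner automorphism of $SL(d,\Z)$, $d\geq3$?
\end{question}

\end{document}
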